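\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ab}[1]{{\mathbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{[\![ #1 ]\!]}

\title[The optimal bound for the free spectrum]{The optimal degree bound for
the free spectrum of nilpotent algebras of prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{08A40 (08B20, 20N05)}
\keywords{nilpotent algebra, free spectrum, supernilpotency degree, nilpotent loop}

\begin{document}

\begin{abstract}
The logarithm of the free spectrum of a nilpotent algebra of prime power order
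and finite type in a congruence modular variety is a polynomial. We determine
the largest degree that this polynomial can have for a $k$-nilpotent algebra of
order $p^n$ with operations of arity at most $m$, where $2\le k\le n$. This
degree is less than $m^{k-1}p^{n-1}$. For $m=2$ and $p^n\neq 4$, it is attained
by a commutative loop.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Commutator theory \cite{FM87} carries the notion of nilpotency from groups to
all algebras in congruence modular varieties. By a \emph{central series of
length $k$} of such an algebra $\ab{A}$ we mean a chain of congruences
\[
 1_A=\alpha_0>\alpha_1>\dots>\alpha_k=0_A
 \quad\text{with}\quad [1_A,\alpha_{i-1}]\le\alpha_i \text{ for } 1\le i\le k,
\]
and $\ab{A}$ is \emph{$k$-nilpotent} if it has a central series of length at
most $k$. The \emph{free spectrum} $f_{\ab{A}}(N)$ of a finite algebra counts
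its $N$-ary term operations. Higman \cite{Hig67} showed for finite nilpotent
groups, and Berman and Blok \cite{BB87} for nilpotent algebras of prime power
order and finite type in congruence modular varieties, that $\log_2 f_{\ab{A}}$
grows polynomially. In fact $f_{\ab{A}}(N)=2^{P(N)}$ for a polynomial $P$. For
$|A|>1$, the degree of $P$ is the \emph{supernilpotency degree}
$\sigma(\ab{A})$, the least $s$ for which $\ab{A}$ is $s$-supernilpotent (see
Section~\ref{sec:snp}). An explicit bound on this number was found by Aichinger.

\begin{thm}[{\cite[Theorem~1.2]{Aic19a}}]\label{thm:old}
Let $\ab{A}$ be a nilpotent algebra of prime power order $q>1$ in a congruence
modular variety, with fundamental operations of arity at most $m$ and with a
congruence lattice of height $h$. Then $\sigma(\ab{A})\le (m(q-1))^{h-1}$.
\end{thm}

Write $q=p^n$. Measuring degrees over the prime field, as the functional degree
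of Aichinger and Moosbauer \cite{AM21} does, lowers the base $m(q-1)$ to
$mn(p-1)$. The best earlier bound known to us is implicit in work of Kawa\l{}ek
and Krzaczkowski. If the factors of a maximal chain of congruences, read from
the top, have the orders $p^{b_1},\dots,p^{b_h}$ with $h\ge2$, then the
recursion in the proof of \cite[Lemma~3.1]{KK20} yields
\begin{equation}\label{eq:kk}
 \sigma(\ab{A})\le m(p-1)b_1\prod_{i=2}^{h-1}\bigl(1+m(p-1)b_i\bigr).
\end{equation}
All these bounds are exponential in the height, which can be $n$ even for a
$2$-nilpotent algebra. In the other direction, \cite{AM13} contains
$k$-nilpotent algebras of order $2^k$ with $\sigma(\ab{A})=m^{k-1}$.

We prove a bound that is linear in $|A|$ when $k$ and $m$ are fixed, and we show
that it is attained for all values of the parameters. The \emph{balanced
partition} of a number into $l$ parts is the sequence of integers
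$a_1\ge\dots\ge a_l\ge a_1-1$ that has this number as its sum. Since a
nontrivial algebra in a congruence modular variety has an operation of arity at
least $2$, we always assume $m\ge 2$.

\begin{thm}\label{thm:main}
Let $p$ be a prime, let $m\ge2$ and $2\le k\le n$, let $(a_1,\dots,a_{k-1})$ be
the balanced partition of $n-1$ into $k-1$ parts, and let
\[
 D_m(p,n,k):=m(p^{a_1}-1)\prod_{i=2}^{k-1}\bigl(1+m(p^{a_i}-1)\bigr).
\]
Then we have:
\begin{enumerate}
\item\label{it:m1} If $\ab{A}$ is a $k$-nilpotent algebra of order $p^n$ in a
congruence modular variety with fundamental operations of arity at most $m$,
then
\[
 \sigma(\ab{A})\le D_m(p,n,k)<m^{k-1}p^{n-1}.
\]
Hence $f_{\ab{A}}(N)=2^{P(N)}$ for all $N\in\N$, where $P\in\R[x]$ has degree at
most $D_m(p,n,k)$.
\item\label{it:m2} Among these algebras there is an expanded abelian group with
$\sigma(\ab{A})=\deg P=D_m(p,n,k)$.
\item\label{it:m3} If $p^n\ne4$, there is a $k$-nilpotent commutative loop
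$\ab{Q}$ of order $p^n$ with $\sigma(\ab{Q})=D_2(p,n,k)$.
\end{enumerate}
\end{thm}

Consider, for instance, a $2$-nilpotent algebra of order $2^{10}$ and height
$10$ with ternary operations. The bound of Theorem~\ref{thm:old} exceeds
$10^{31}$, the bound \eqref{eq:kk} is $196608$, and $D_3(2,10,2)=1533$. The
exception in \eqref{it:m3} is necessary, since loops of order $4$ are abelian
groups. For $k=2$, item \eqref{it:m3} gives $2$-nilpotent loops of
supernilpotency degree $2(p^{n-1}-1)$. Thus the supernilpotency degree of a
supernilpotent loop is not bounded by a function of its nilpotency class;
whether it is was asked in \cite[Problem~2(1)]{SS22}.

We derive Theorem~\ref{thm:main} from a finer result. A central series of length
$k$ has abelian groups $G_1,\dots,G_k$ as its \emph{factors}, where $G_i$
belongs to $\alpha_{i-1}/\alpha_i$ (see Section~\ref{sec:central}). For a finite
abelian $p$-group $G\cong\Z_{q_1}\times\dots\times\Z_{q_l}$, put
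$\delta(G):=\sum_{j=1}^l(q_j-1)$. Given $m$ and nontrivial finite abelian
$p$-groups $G_1,\dots,G_k$, let $\delta_i:=\delta(G_i)$, let $p^{e_i}$ be the
exponent of $G_i$, let $w_1:=1$ and $r_1:=0$, and for $1\le i\le k$ let
\begin{equation}\label{eq:twr}
 t_i:=\delta_1\prod_{j=2}^{i}(1+m\delta_j),\qquad
 w_{i+1}:=m\,t_i,\qquad r_{i+1}:=\varphi(p^{e_i})\,w_i,
\end{equation}
where $\varphi$ is Euler's function. We define
\[
 s_m(G_1,\dots,G_k):=w_k+(e_k-1)\,r_k .
\]

\begin{thm}\label{thm:factors}
Let $m,k\ge2$, let $G_1,\dots,G_k$ be nontrivial finite abelian $p$-groups, and
let $s:=s_m(G_1,\dots,G_k)$. Let $\mathcal{K}$ be the class of those algebras in
congruence modular varieties that have fundamental operations of arity at most
$m$ and a central series with the factors $G_1,\dots,G_k$. Then we have:
\begin{enumerate}
\item\label{it:f1} Every algebra in $\mathcal{K}$ is $s$-supernilpotent.
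\item\label{it:f2} $\mathcal{K}$ contains an expanded abelian group of
supernilpotency degree $s$.
\item\label{it:f3} If $m=2$, $|G_1|>2$, and $G_2,\dots,G_{k-1}$ are cyclic, then
$\mathcal{K}$ contains a commutative loop of supernilpotency degree $s$.
\end{enumerate}
\end{thm}

For elementary abelian factors, $s$ is the right hand side of \eqref{eq:kk}. We
therefore also obtain the exact bounds in terms of the parameters of
Theorem~\ref{thm:old}, and in terms of $m$ and $|A|$ alone. The upper bounds in
the next two corollaries could be deduced from \eqref{eq:kk} as well; what we
add is that they are attained.

\begin{cor}\label{cor:height}
Let $p$ be a prime, let $m\ge2$ and $2\le h\le n$, and let $(a_1,\dots,a_{h-1})$
be the balanced partition of $n-1$ into $h-1$ parts. The largest supernilpotency
degree of an algebra that satisfies the assumptions of Theorem~\ref{thm:old}
with $q=p^n$ is
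\[
 m(p-1)a_1\prod_{i=2}^{h-1}\bigl(1+m(p-1)a_i\bigr).
\]
\end{cor}

\begin{cor}\label{cor:order}
Let $m,q\ge2$. For a prime $p$, let $E(p):=1$ and
$E(p^n):=m(p-1)(1+m(p-1))^{n-2}$ for $n\ge2$. The largest supernilpotency degree
of a supernilpotent algebra of order $q$ in a congruence modular variety with
fundamental operations of arity at most $m$ is the maximum of $E(p^n)$ over the
prime powers $p^n>1$ dividing $q$. This number is at most $(m+1)^{\log_2(q)-1}$.
\end{cor}

The proof also applies to equations. By \cite{KK20}, which improves on
\cite{Aic19b}, a solvable polynomial equation over a nilpotent algebra of order
$p^n$ has a solution in which at most $m^n|A|$ entries differ from a fixed
element. Here $n$ can be replaced with $k-1$.

\begin{cor}\label{cor:eq}
Let $\ab{A}$ be a $k$-nilpotent algebra of prime power order in a congruence
modular variety with fundamental operations of arity at most $m$. If a system of
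$l$ polynomial equations over $\ab{A}$ is solvable, then every assignment to its
variables can be turned into a solution by changing at most
$l\,m^{k-1}(|A|-1)$ entries.
\end{cor}

These results are proved in Section~\ref{sec:proofs}. As in \cite{KK20}, we
write the operations in the triangular form of \cite{FM87} and estimate degrees
one factor at a time. However, we do not refine the central series, and so we
have to work with factors of arbitrary exponent. For a single step, the relevant
degree is known: $s_m(G_1,G_2)$ is the largest functional degree of a map
$G_1^m\to G_2$, which was computed by Clark and Schauz \cite{CS22}, and the same
expression appears in Liebeck's formula for the class of a wreath product
\cite{Lie62}. Multiplying such degrees along the series does not give a sharp
result. We use a degree that discounts a monomial according to the power of $p$
in its coefficient (Sections \ref{sec:periodic} and~\ref{sec:degree}). It shows
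that, although the $i$th component can reach the degree $w_i+(e_i-1)r_i$, only
the part $w_i$ is passed on to the later components (Section~\ref{sec:upper}).
The extremal algebras and loops are constructed in Section~\ref{sec:lower}.

\section{Preliminaries on supernilpotency and cubes}\label{sec:snp}

For $N\in\N=\{1,2,\dots\}$, let $\ul{N}:=\{1,\dots,N\}$, $B_N:=\{0,1\}^N$, and
$\one:=(1,\dots,1)$. We write $y_1,\dots,y_N$ for the coordinate functions on
$B_N$, and $y_S:=\prod_{j\in S}y_j$ for $S\subseteq\ul{N}$. The symbol
$\ind{x=a}$ is $1$ if $x=a$ and $0$ otherwise. When $x$ is a function on $B_N$,
it is read pointwise and denotes a function $B_N\to\Z$.

By M\"obius inversion, a function $x$ from $B_N$ into an abelian group has a
unique expansion $x=\sum_{S\subseteq\ul{N}}y_S\,\hat{x}(S)$. Its \emph{degree}
$\deg x$ is the largest $|S|$ with $\hat{x}(S)\ne0$, and $\deg 0:=-\infty$. The
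top coefficient is
\begin{equation}\label{eq:top}
 \hat{x}(\ul{N})=\sum_{y\in B_N}(-1)^{N-(y_1+\dots+y_N)}\,x(y).
\end{equation}

For an algebra $\ab{A}$, let $C_N(\ab{A})$ be the subuniverse of $\ab{A}^{B_N}$
generated by the functions that depend on at most one coordinate. We call its
elements \emph{cubes}. They are the functions
$y\mapsto t(a^{(1)}_{y_1},\dots,a^{(N)}_{y_N})$, where $t$ is a term operation
and $a^{(j)}_0,a^{(j)}_1$ are tuples from $A$. Substituting $0$ or $1$ for a
variable turns a cube into a cube. A surjective homomorphism $\ab{A}\to\ab{A}'$
maps $C_N(\ab{A})$ onto $C_N(\ab{A}')$, because it does so for the generators.
In this language, the term condition of \cite{AM10} and
\cite[Definition~2.1]{Aic19a} reads as follows (cf.\ \cite{Opr16}).

\begin{de}\label{de:snp}
Let $s\in\N$. An algebra $\ab{A}$ is \emph{$s$-supernilpotent} if each
$x\in C_{s+1}(\ab{A})$ with $x(y,0)=x(y,1)$ for all $y\in B_s\setminus\{\one\}$
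also satisfies $x(\one,0)=x(\one,1)$.
\end{de}

This property passes to subalgebras and direct products. Substituting $1$ for
the first variable shows that it implies $(s+1)$-supernilpotency. Our lower
bounds rest on the following observation.

\begin{lem}\label{lem:witness}
Let $\ab{A}$ be an algebra, and let $H\subseteq A$ be an abelian group whose
subtraction is the restriction of a term operation of $\ab{A}$. If $N\ge2$ and
some $x\in C_N(\ab{A})$ with values in $H$ has degree $N$, then $\ab{A}$ is not
$(N-1)$-supernilpotent.
\end{lem}
\begin{proof}
The map $x\mapsto x-x|_{y_j=0}$ sends $H$-valued cubes to $H$-valued cubes, and
it deletes the monomials that do not contain $y_j$. Applying it for
$j=1,\dots,N$, we obtain the cube $y_{\ul{N}}\,\hat{x}(\ul{N})$. This cube is
nonzero exactly at $\one$, and so it violates Definition~\ref{de:snp}.
\end{proof}

We quote the facts that link supernilpotency to the free spectrum.

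\begin{lem}[{\cite[Lemma~2.4]{Aic19a}, \cite[Theorem~3.14]{Kea99}}]\label{lem:spec}
Let $\ab{A}$ be a finite algebra in a congruence modular variety, and let
$s\in\N$. Then $\ab{A}$ is $s$-supernilpotent if and only if
$f_{\ab{A}}(N)=2^{P(N)}$ for all $N\in\N$ and some $P\in\R[x]$ of degree at most
$s$. In this case, $\ab{A}$ is a direct product of nilpotent algebras of prime
power order.
\end{lem}

If $|A|>1$, then $f_{\ab{A}}(N)\ge N$. Hence $P$ is not constant, and
$\deg P=\sigma(\ab{A})$.

\section{Preliminaries on central series}\label{sec:central}

A nilpotent algebra $\ab{A}$ in a congruence modular variety has a Mal'cev term
$d$ \cite[Theorem~6.2]{FM87}. Fix $o\in A$, let $\zeta$ be a congruence with
$[1_A,\zeta]=0_A$, let $G:=o/\zeta$, and put $g+a:=d(g,o,a)$ for $g\in G$ and
$a\in A$. We need three standard facts, for which we refer to
\cite[Lemmas 3.1--3.3]{Aic19a}.
\begin{enumerate}
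\item[(Z1)] $(G,+)$ is an abelian group with zero $o$, and $(g,a)\mapsto g+a$ is
a free action of $G$ on $A$ whose orbits are the classes of $\zeta$.
\item[(Z2)] $d(g+a,a,b)=g+b$ for all $g\in G$ and $a,b\in A$.
\item[(Z3)] $\{(a,b,c,d(a,b,c))\mid (a,b)\in\zeta,\ c\in A\}$ is a subuniverse
of $\ab{A}^4$.
\end{enumerate}
The $i$th \emph{factor} $G_i$ of a central series $\alpha_0>\dots>\alpha_k$ is
the group obtained in this way from the algebra $\ab{A}/\alpha_i$, the
congruence $\alpha_{i-1}/\alpha_i$, and the element $o/\alpha_i$. It is
nontrivial by (Z1).

For $x=(x_1,\dots,x_k)$, we write $x_{<i}:=(x_1,\dots,x_{i-1})$ and
$x_{\le i}:=(x_1,\dots,x_i)$.

\begin{de}
Let $G_1,\dots,G_k$ be nontrivial abelian groups. An $l$-ary operation $f$ on
$G_1\times\dots\times G_k$ is \emph{triangular} if for each $i\in\ul{k}$ there
are endomorphisms $\lambda_{i,1},\dots,\lambda_{i,l}$ of $G_i$ and a $G_i$-valued
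function $\theta_i$ such that
\begin{equation}\label{eq:tri}
 f(x^{(1)},\dots,x^{(l)})_i=\sum_{j=1}^l\lambda_{i,j}(x^{(j)}_i)
 +\theta_i(x^{(1)}_{<i},\dots,x^{(l)}_{<i}).
\end{equation}
In particular, $\theta_1$ is a constant. An algebra on
$G_1\times\dots\times G_k$ is \emph{triangular} if its fundamental operations
are.
\end{de}

\begin{lem}[cf.\ {\cite[Chapter~7]{FM87}}]\label{lem:tri}
\mbox{}
\begin{enumerate}
\item\label{it:t1} An algebra in a congruence modular variety that has a central
series with the factors $G_1,\dots,G_k$ is isomorphic to a triangular algebra on
$G_1\times\dots\times G_k$.
\item\label{it:t2} In a triangular algebra on $G_1\times\dots\times G_k$ with a
Mal'cev term, the kernels $\alpha_i$ of the maps $x\mapsto x_{\le i}$ form a
central series with the factors $G_1,\dots,G_k$.
\end{enumerate}
\end{lem}
\begin{proof}
\eqref{it:t1} We use induction on $k$, the case $k=0$ being trivial. Let
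$\zeta:=\alpha_{k-1}$, so that $G=G_k$, and let $f$ be an $l$-ary fundamental
operation. By (Z1), for $\bar g\in G^l$ there is a unique $\lambda(\bar g)\in G$
with $f(\bar g)=\lambda(\bar g)+f(o,\dots,o)$. We apply $f$ to the tuples
$(g_j,o,a_j,g_j+a_j)$ and obtain from (Z3) and (Z2) that
\[
 f(\bar g+\bar a)=d\bigl(f(\bar g),f(o,\dots,o),f(\bar a)\bigr)
 =\lambda(\bar g)+f(\bar a)\quad\text{for all }\bar a\in A^l .
\]
Taking $\bar a\in G^l$ shows that $\lambda:G^l\to G$ is a homomorphism. Choose a
representative $\rho(b)$ in each class $b\in A/\zeta$. By (Z1),
$(b,g)\mapsto g+\rho(b)$ is a bijection from $A/\zeta\times G$ to $A$. In these
coordinates, $f$ maps $((b_1,g_1),\dots,(b_l,g_l))$ to
$(f(\bar b),\lambda(\bar g)+\theta(\bar b))$, where $\theta(\bar b)\in G$ is
defined by $f(\rho(b_1),\dots,\rho(b_l))=\theta(\bar b)+\rho(f(\bar b))$. It
remains to apply the induction hypothesis to $\ab{A}/\zeta$.

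\eqref{it:t2} Each $\alpha_i$ is a congruence by \eqref{eq:tri}. Projections and
compositions of triangular operations are triangular, and hence so is every term
operation $t$. If the tuples $\bar b,\bar b'$ are congruent modulo
$\alpha_{i-1}$, then $t(\bar a,\bar b)$ and $t(\bar a,\bar b')$ agree in their
first $i-1$ components, and the difference of their $i$th components does not
depend on $\bar a$. This gives the term condition for
$[1_A,\alpha_{i-1}]\le\alpha_i$. On the $\alpha_{i-1}$-class of $o:=0$, the
$i$th component of $d(x,x',x'')$ is an affine function of $x_i,x'_i,x''_i$, and
the Mal'cev identities force it to be $x_i-x'_i+x''_i$. So the $i$th factor is
$G_i$.
\end{proof}

\section{Periodic functions on the integers}\label{sec:periodic}

From now on, $p$ is a prime and $v$ is the $p$-adic valuation. For a power $q>1$
of $p$ and $b\in\Z$, let $\chi_{q,b}:\Z\to\{0,1\}$ be the characteristic
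function of $b+q\Z$. Newton's interpolation formula states that for
$x\in\N_0$,
\begin{equation}\label{eq:newton}
 \chi_{q,b}(x)=\sum_{l\ge0}\gamma_{q,b}(l)\binom{x}{l},\quad\text{where}\quad
 \gamma_{q,b}(l):=\sum_{j=0}^l(-1)^{l-j}\binom{l}{j}\chi_{q,b}(j).
\end{equation}
The following facts are due to Weisman \cite{Wei77} and Wilson \cite{Wil06}. We
include a short proof.

\begin{lem}\label{lem:ww}
\mbox{}
\begin{enumerate}
\item\label{it:w1} If $\gamma_{q,b}(l)\ne0$, then
$l\le q-1+\varphi(q)\,v(\gamma_{q,b}(l))$.
\item\label{it:w2} For $\nu\in\N_0$, we have
$\gamma_{q,-1}(q-1+\nu\varphi(q))\equiv(-p)^\nu\pmod{p^{\nu+1}}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $q':=q/p$ and $\phi:=\varphi(q)=q-q'$. In $\Z[X]$, put $\Delta:=X-1$,
$Y:=X^{q'}-1$, and $\Phi:=\sum_{j=0}^{p-1}X^{jq'}$. The polynomials
$\Delta^{q'}-Y$ and $\Delta^{\phi}-\Phi+p$ are divisible by $p$ and vanish at
$1$. So there are $g,h\in\Z[X]$ with
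\[
 \Delta^{q'}=Y+p\Delta g,\qquad \Delta^{\phi}=\Phi-p+p\Delta h .
\]
We now compute in $\Z[X]/(X^q-1)$. There $Y\Phi=0$, and $\gamma_{q,b}(l)$ is the
coefficient of $X^b$ in $\Delta^l$. The ideal $I:=(p,Y)$ contains $\Delta^{q'}$.
Since $\phi\ge q'$, it also contains $\Delta^\phi$ and $\Phi$. Both
$\Delta^\phi p$ and $\Delta^\phi Y=p(\Delta h-1)Y$ lie in $pI$, and therefore
\[
 \Delta^\phi I\subseteq pI\qquad\text{and}\qquad
 \Delta^{q'+\nu\phi}\in p^\nu I\ \text{ for all }\nu\in\N_0 .
\]
If $v(\gamma_{q,b}(l))=\nu$, then $\Delta^l\notin p^{\nu+1}I$, and so
$l<q'+(\nu+1)\phi=q+\nu\phi$. This proves \eqref{it:w1}.

For \eqref{it:w2}, note that
$\Delta^{q-1}\Phi=\Delta^{\phi-1}(Y+p\Delta g)\Phi=pg\Delta^\phi\Phi\in p^2I$
and $\Delta^q\in pI$. Hence
$\Delta^{q-1}(\Delta^\phi+p)=\Delta^{q-1}\Phi+ph\Delta^q\in p^2I$. Multiplying
repeatedly by $\Delta^\phi$, we obtain by induction that
\[
 \Delta^{q-1+\nu\phi}\equiv(-p)^\nu\Delta^{q-1}\pmod{p^{\nu+1}I}.
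\]
Now compare the coefficients of $X^{q-1}$.
\end{proof}

\section{A weighted degree}\label{sec:degree}

For $r\in\N_0$ and $u:B_N\to\Z$, we define
\[
 \deg_r u:=\max\{\,|S|-r\,v(\hat u(S))\mid S\subseteq\ul{N},\ \hat u(S)\ne0\,\},
\]
with $\deg_r0:=-\infty$. For $u,u':B_N\to\Z$, $c\in\Z\setminus\{0\}$, and
$r'\ge r$, the properties of $v$ and the rule $y_Sy_{S'}=y_{S\cup S'}$ give
\begin{align*}
 \deg_r(u+u')&\le\max(\deg_ru,\deg_ru'), & \deg_r(cu)&=\deg_ru-r\,v(c),\\
 \deg_r(uu')&\le\deg_ru+\deg_ru', & \deg_{r'}u&\le\deg_ru .
\end{align*}
We use these rules without further mention.

\begin{lem}\label{lem:comp}
Let $r,w\in\N_0$ with $r\le w$, and let $u:B_N\to\Z$ satisfy $\deg_ru\le w$.
Then we have:
\begin{enumerate}
\item\label{it:c1} $\deg_r\binom{u}{l}\le lw$ for all $l\in\N_0$.
\item\label{it:c2} If $q>1$ is a power of $p$, $b\in\Z$, and
$r'\ge\varphi(q)w$, then $\deg_{r'}\chi_{q,b}(u)\le(q-1)w$.
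\end{enumerate}
\end{lem}
\begin{proof}
\eqref{it:c1} By Vandermonde's identity, $\binom{u}{l}$ is the sum of the
products $\prod_S\binom{\hat u(S)y_S}{l_S}$ over all families
$(l_S)_{S\subseteq\ul{N}}$ in $\N_0$ with sum $l$. It therefore suffices to show
$\deg_r\binom{cy_S}{j}\le jw$ for $c=\hat u(S)$ and $j\in\N_0$. This is clear
for $j=0$. For $j\ge1$ we have $\binom{cy_S}{j}=\binom{c}{j}y_S$, and we may
assume $\binom{c}{j}\neq0$. From $j\binom{c}{j}=c\binom{c-1}{j-1}$ we get
$v\bigl(\binom{c}{j}\bigr)\ge v(c)-v(j)\ge v(c)-(j-1)$. Hence
\[
 \deg_r\binom{cy_S}{j}\le|S|-r\,v(c)+r(j-1)\le w+r(j-1)\le jw .
\]

\eqref{it:c2} Adding a constant multiple of $q$ to $u$ affects neither the
hypothesis nor $\chi_{q,b}(u)$, so we may assume $u\ge0$. By \eqref{eq:newton},
$\chi_{q,b}(u)$ is then a finite sum of functions $\gamma_{q,b}(l)\binom{u}{l}$
with $\gamma_{q,b}(l)\neq0$. Since $r'\ge w\ge r$, item \eqref{it:c1} and
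Lemma~\ref{lem:ww}\eqref{it:w1} show that $\deg_{r'}$ of such a function is at
most
\[
 lw-r'\,v(\gamma_{q,b}(l))\le\bigl(l-\varphi(q)\,v(\gamma_{q,b}(l))\bigr)w
 \le(q-1)w.\qedhere
\]
\end{proof}

For an abelian group $G$, let $M_N(G;r,w)$ be the set of all finite sums of
functions $ug:B_N\to G$, where $g\in G$ and $u:B_N\to\Z$ satisfies
$\deg_ru\le w$. This is a subgroup of $G^{B_N}$, and it is closed under applying
endomorphisms of $G$.

\begin{lem}\label{lem:M}
Let $G$ be a finite abelian group of exponent $p^e>1$, let $r,w\in\N_0$ with
$r\le w$, and let $x\in M_N(G;r,w)$. Then we have:
\begin{enumerate}
\item\label{it:M1} $\deg x\le w+(e-1)r$.
\item\label{it:M2} If $a\in G$ and $r'\ge\varphi(p^e)w$, then
$\deg_{r'}\ind{x=a}\le\delta(G)\,w$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\deg_ru\le w$ and $\hat u(S)g\ne0$, then $v(\hat u(S))\le e-1$, and hence
$|S|\le w+(e-1)r$. This proves \eqref{it:M1}. For \eqref{it:M2}, write $G$ as
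the direct sum of cyclic groups $\langle h_j\rangle$ of orders $q_j>1$. Then
$x=\sum_ju_jh_j$ with $\deg_ru_j\le w$, and $a=\sum_jb_jh_j$ with $b_j\in\Z$.
Thus $\ind{x=a}=\prod_j\chi_{q_j,b_j}(u_j)$. Since
$\varphi(q_j)\le\varphi(p^e)$, Lemma~\ref{lem:comp}\eqref{it:c2} applies to each
factor.
\end{proof}

\section{Cubes of triangular algebras}\label{sec:upper}

In this section and the next, we fix $m\ge2$ and nontrivial finite abelian
$p$-groups $G_1,\dots,G_k$, we use the notation \eqref{eq:twr}, and we put
$s:=s_m(G_1,\dots,G_k)$. In this section, $k=1$ is allowed. Since
$t_i=t_{i-1}+\delta_iw_i$ for $i\ge2$, we have
\begin{equation}\label{eq:tsum}
 t_i=\delta_1w_1+\dots+\delta_iw_i .
\end{equation}
Both $e_i$ and $\varphi(p^{e_i})$ are at most $p^{e_i}-1\le\delta_i$, and
$\delta_iw_i\le w_{i+1}$. Therefore
\begin{equation}\label{eq:mono}
 r_1\le w_1\le r_2\le w_2\le\dots\le r_{k+1}\le w_{k+1}
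 \quad\text{and}\quad w_i+(e_i-1)r_i\le w_{i+1}.
\end{equation}

\begin{thm}\label{thm:upper}
Let $\ab{A}$ be a triangular algebra on $G_1\times\dots\times G_k$ with
fundamental operations of arity at most $m$. Let $N\in\N$ and
$M_i:=M_N(G_i;r_i,w_i)$. Then we have:
\begin{enumerate}
\item\label{it:u1} If $i\in\ul{k}$, $x\in M_1\times\dots\times M_i$, and
$a\in G_1\times\dots\times G_i$, then $\deg_{r_{i+1}}\ind{x=a}\le t_i$.
\item\label{it:u2} $C_N(\ab{A})\subseteq M_1\times\dots\times M_k$.
\item\label{it:u3} $\ab{A}$ is $s$-supernilpotent.
\end{enumerate}
\end{thm}
\begin{proof}
\eqref{it:u1} For $j\le i$, we have $r_j\le w_j$ and
$r_{i+1}\ge r_{j+1}=\varphi(p^{e_j})w_j$ by \eqref{eq:mono}.
Lemma~\ref{lem:M}\eqref{it:M2} gives
$\deg_{r_{i+1}}\ind{x_j=a_j}\le\delta_jw_j$. We multiply these functions and use
\eqref{eq:tsum}.

\eqref{it:u2} The $i$th component of a generator of $C_N(\ab{A})$ has the form
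$g+y_jg'$ with $g,g'\in G_i$, and it lies in $M_i$ because $w_i\ge1$. It remains
to show that $M:=M_1\times\dots\times M_k$ is a subuniverse of $\ab{A}^{B_N}$.
Let $f$ be as in \eqref{eq:tri} with $l\le m$, and let
$x^{(1)},\dots,x^{(l)}\in M$. Each $\lambda_{i,j}(x^{(j)}_i)$ lies in $M_i$, and
the constant $\theta_1$ lies in $M_1$. For $i\ge2$, we write
\[
 \theta_i(x^{(1)}_{<i},\dots,x^{(l)}_{<i})=
 \sum_{a^{(1)},\dots,a^{(l)}}\Bigl(\,\prod_{j=1}^l\ind{x^{(j)}_{<i}=a^{(j)}}\Bigr)
 \,\theta_i(a^{(1)},\dots,a^{(l)}),
\]
where each $a^{(j)}$ ranges over $G_1\times\dots\times G_{i-1}$. By
\eqref{it:u1}, $\deg_{r_i}$ of each product is at most $l\,t_{i-1}\le w_i$.
Hence the sum lies in $M_i$.

\eqref{it:u3} Let $x\in C_{s+1}(\ab{A})$ and $i\in\ul{k}$. By \eqref{it:u2},
Lemma~\ref{lem:M}\eqref{it:M1}, and \eqref{eq:mono}, we have
$\deg x_i\le w_i+(e_i-1)r_i\le s$. So \eqref{eq:top} yields
\[
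 \sum_{y\in B_s}(-1)^{s-(y_1+\dots+y_s)}\bigl(x_i(y,1)-x_i(y,0)\bigr)=0 .
\]
If all summands with $y\ne\one$ vanish, then so does the one with $y=\one$.
\end{proof}

\section{Constructing extremal algebras}\label{sec:lower}

Now let $k\ge2$. For each $i\in\ul{k}$, we fix a decomposition
$G_i=\langle h_1\rangle\oplus\dots\oplus\langle h_l\rangle$ into cyclic groups
of orders $p^{e_i}=q_1\ge\dots\ge q_l>1$; here $l$, $h_j$, and $q_j$ depend on
$i$. We put
\[
 g_i:=h_1,\qquad g_i^*:=-(h_1+\dots+h_l)\neq0,\qquad
 \omega_i:=(g_1^*,\dots,g_i^*).
\]
A \emph{counter of level $i$ and surplus $\nu\in\N_0$} is a function
$z:B_N\to G_i$ of the form
\[
 z=\sum_{j=1}^l\bigl(y_{S_{j,1}}+\dots+y_{S_{j,n_j}}\bigr)h_j,
\]
where $n_1=q_1-1+\nu\varphi(q_1)$, $n_j=q_j-1$ for $j\ge2$, and the sets
$S_{j,\mu}\subseteq\ul{N}$ are pairwise disjoint and have $w_i$ elements each.
Their union is the \emph{support} of $z$. It has $\delta_iw_i+\nu r_{i+1}$
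elements, and every subset of $\ul{N}$ of this size is the support of such a
counter.

We say that $c:B_N\to\Z$ has \emph{type $(U,0)$} if $c=y_U$. For $\nu\ge1$, it
has \emph{type $(U,\nu)$} if it depends only on the variables $y_j$ with
$j\in U$, and $\hat c(U)\equiv(-p)^\nu\pmod{p^{\nu+1}}$. Two facts are
immediate, the second because $g_k$ has order $p^{e_k}$.
\begin{enumerate}
\item[(T1)] If $c$ has type $(U,\nu)$ and $U'\cap U=\varnothing$, then $y_{U'}c$
has type $(U'\cup U,\nu)$.
\item[(T2)] If $c$ has type $(\ul{N},e_k-1)$, then $cg_k$ has degree $N$.
\end{enumerate}

\begin{lem}\label{lem:counter}
If $z$ is a counter of level $i$ and surplus $\nu$ with support $U$, then
$\ind{z=g_i^*}$ has type $(U,\nu)$.
\end{lem}
\begin{proof}
Let $u_j:=y_{S_{j,1}}+\dots+y_{S_{j,n_j}}$ and
$U_j:=S_{j,1}\cup\dots\cup S_{j,n_j}$. Then
$\ind{z=g_i^*}=\prod_j\chi_{q_j,-1}(u_j)$. If $n_j=q_j-1$, then
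$u_j\equiv-1\pmod{q_j}$ holds exactly when all summands of $u_j$ are $1$, and so
$\chi_{q_j,-1}(u_j)=y_{U_j}$. This settles all factors except the first one in
the case $\nu\ge1$. The function $\binom{u_1}{\mu}$ is the $\mu$th elementary
symmetric polynomial in $y_{S_{1,1}},\dots,y_{S_{1,n_1}}$. By \eqref{eq:newton},
the coefficient of $y_{U_1}$ in $\chi_{q_1,-1}(u_1)$ is therefore
$\gamma_{q_1,-1}(n_1)$. Now use Lemma~\ref{lem:ww}\eqref{it:w2} and (T1).
\end{proof}

Let $\ab{T}=\ab{T}_m(G_1,\dots,G_k)$ be the expansion of the group
$G_1\times\dots\times G_k$ by all triangular operations of arity at most $m$. We
regard each $G_i$ as a subgroup of the product.

\begin{thm}\label{thm:group}
$\ab{T}$ is not $(s-1)$-supernilpotent.
\end{thm}
\begin{proof}
Let $N:=s$. Counters of level $1$ are sums of generators of $C_N(\ab{T})$. Let
$1\le i\le k-1$, and assume that all counters of the levels $1,\dots,i$ are
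cubes. We claim that for every $\nu\in\N_0$ and every $W\subseteq\ul{N}$ with
$|W|=w_{i+1}+\nu r_{i+1}$, there is a function $c$ of type $(W,\nu)$ such that
$cg\in C_N(\ab{T})$ for all $g\in G_{i+1}$.

Since $w_{i+1}=m(\delta_1w_1+\dots+\delta_iw_i)$, we can partition $W$ into the
supports of counters $z^{(\mu)}_j$ of level $j$, where $\mu\in\ul{m}$ and
$j\in\ul{i}$, such that $z^{(1)}_i$ has surplus $\nu$ and all others have
surplus $0$. Each $x^{(\mu)}:=z^{(\mu)}_1+\dots+z^{(\mu)}_i$ is a cube. By
Lemma~\ref{lem:counter} and (T1),
\[
 c:=\prod_{\mu=1}^m\ind{x^{(\mu)}_{\le i}=\omega_i}
   =\prod_{\mu=1}^m\prod_{j=1}^i\ind{z^{(\mu)}_j=g_j^*}
\]
has type $(W,\nu)$. For $g\in G_{i+1}$, the operation
$(a^{(1)},\dots,a^{(m)})\mapsto\bigl(\prod_\mu\ind{a^{(\mu)}_{\le i}=\omega_i}\bigr)g$
is triangular. Hence $cg$ is a cube, which proves the claim.

The case $\nu=0$ shows that all counters of level $i+1$ are cubes. By induction,
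the claim thus holds for $i=k-1$. We apply it with $\nu=e_k-1$ and $W=\ul{s}$.
By (T2), the cube $cg_k$ has degree $s$, and Lemma~\ref{lem:witness} applies.
\end{proof}

In a loop, the functions $\theta_i$ are not available as separate operations. We
will recover their values from associators. Define commutative loops $\ab{Q}_i$
on $G_1\times\dots\times G_i$ by letting $\ab{Q}_1$ be the group $G_1$, and by
letting $\ab{Q}_{i+1}$ be the set $Q_i\times G_{i+1}$ with the multiplication
\begin{equation}\label{eq:loop}
 (a,g)(b,h):=\bigl(ab,\ g+h+\ind{a=\omega_i}\,\ind{b=\omega_i}\,g_{i+1}\bigr).
\end{equation}
Since $\omega_i\ne0$, the element $0$ is neutral. The division is given by
\[
 (a,g)/(b,h)=\bigl(a/b,\ g-h-\ind{a/b=\omega_i}\,\ind{b=\omega_i}\,g_{i+1}\bigr).
\]
Thus each $\ab{Q}_i$ is a triangular algebra with operations of arity at most
$2$ and with the Mal'cev term $(a/b)c$, and $\ab{Q}_i$ is a homomorphic image of
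$\ab{Q}_{i+1}$. In $\ab{Q}_i$, multiplication by an element $g$ of the last
factor $G_i$ adds $g$ to the last component. Consequently
\begin{equation}\label{eq:assoc}
 (ag)b=a(gb)\quad\text{for all }a,b\in Q_i\text{ and }g\in G_i .
\end{equation}
Moreover $(a,g)/(a,h)=(0,g-h)$ holds in $\ab{Q}_{i+1}$.

\begin{thm}\label{thm:loop}
Let $m=2$ and $|G_1|>2$, and let $G_2,\dots,G_{k-1}$ be cyclic. Then $\ab{Q}_k$
is not $(s-1)$-supernilpotent.
\end{thm}
\begin{proof}
Let $N:=s$. For $1\le i\le k-1$, we consider two statements.
\begin{enumerate}
\item[($\mathrm{A}_i$)] For all $\nu\in\N_0$ and $U\subseteq\ul{N}$ with
$|U|=t_i+\nu r_{i+1}$, there are $x,z\in C_N(\ab{Q}_i)$ such that $z$ has its
values in $G_i$, the function $\ind{xz=\omega_i}$ has type $(U,\nu)$, and, if
$\nu=0$, neither $x$ nor $z$ takes the value $\omega_i$.
\item[($\mathrm{B}_i$)] For all $\nu\in\N_0$ and $W\subseteq\ul{N}$ with
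$|W|=w_{i+1}+\nu r_{i+1}$, there is a function $c$ of type $(W,\nu)$ with
$cg_{i+1}\in C_N(\ab{Q}_{i+1})$.
\end{enumerate}

\emph{Proof of $(\mathrm{A}_1)$.} Take a counter of level $1$ and surplus $\nu$
with support $U$. It is a sum of $|U|$ functions of the form $y_jg$, and
$|U|\ge\delta_1\ge2$ because $|G_1|>2$. Let $x$ be one of these summands and $z$
the sum of the others. Then $xz$ is the counter, and Lemma~\ref{lem:counter}
gives the type. Each of $x$ and $z$ arises from $xz$ by substituting $0$ for at
least one $y_j$ with $j\in U$. If $\nu=0$, then $\ind{xz=\omega_1}=y_U$, and so
neither of them takes the value $\omega_1$.

\emph{$(\mathrm{A}_i)$ implies $(\mathrm{B}_i)$.} Since $w_{i+1}=2t_i$, we can
partition $W$ into sets $U$ and $V$ with $|U|=t_i$ and $|V|=t_i+\nu r_{i+1}$.
Let $x,z$ be provided by ($\mathrm{A}_i$) for $U$ and $0$. Applied to $V$ and
$\nu$, ($\mathrm{A}_i$) also yields $u\in C_N(\ab{Q}_i)$ such that
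$\ind{u=\omega_i}$ has type $(V,\nu)$. Choose preimages
$\tilde x,\tilde z,\tilde u\in C_N(\ab{Q}_{i+1})$ of $x,z,u$. By
\eqref{eq:assoc}, $(xz)u=x(zu)$. Hence \eqref{eq:loop} shows that the cube
$\bigl((\tilde x\tilde z)\tilde u\bigr)/\bigl(\tilde x(\tilde z\tilde u)\bigr)$
equals $cg_{i+1}$, where
\begin{align*}
 c={}&\ind{x=\omega_i}\,\ind{z=\omega_i}+\ind{xz=\omega_i}\,\ind{u=\omega_i}\\
    &-\ind{z=\omega_i}\,\ind{u=\omega_i}-\ind{x=\omega_i}\,\ind{zu=\omega_i}.
\end{align*}
As $x$ and $z$ avoid $\omega_i$, only the second summand remains. So
$c=y_U\ind{u=\omega_i}$, which has type $(W,\nu)$ by (T1).

\emph{For $i\le k-2$, $(\mathrm{A}_i)$ and $(\mathrm{B}_i)$ imply
$(\mathrm{A}_{i+1})$.} The element $g_{i+1}$ generates $G_{i+1}$. Hence
($\mathrm{B}_i$) with $\nu=0$ shows that all counters of level $i+1$ lie in
$C_N(\ab{Q}_{i+1})$. Let $|U|=t_{i+1}+\nu r_{i+2}$. By \eqref{eq:tsum}, we can
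partition $U$ into a set $U'$ with $t_i$ elements and the support of a counter
$z$ of level $i+1$ and surplus $\nu$. By ($\mathrm{A}_i$), there is
$u\in C_N(\ab{Q}_i)$ with $\ind{u=\omega_i}=y_{U'}$. Let
$x=(u,h)\in C_N(\ab{Q}_{i+1})$ be a preimage of $u$. We modify $x$ by
substituting $0$ for all $y_j$ with $j\notin U'$, and then by multiplying with a
constant from $G_{i+1}$ so that $h(\one)=0$. Afterwards we still have
$\ind{u=\omega_i}=y_{U'}$, and $h$ vanishes wherever $u=\omega_i$. Since
$xz=(u,h+z)$, it follows that
\[
 \ind{xz=\omega_{i+1}}=y_{U'}\,\ind{z=g_{i+1}^*},
\]
which has type $(U,\nu)$ by Lemma~\ref{lem:counter} and (T1). The cube $x$
avoids $\omega_{i+1}=(\omega_i,g_{i+1}^*)$ because $g_{i+1}^*\ne0$, and $z$
avoids it because $\omega_i\ne0$.

We conclude that ($\mathrm{B}_{k-1}$) holds. For $\nu=e_k-1$ and $W=\ul{s}$, it
provides a $G_k$-valued cube of $\ab{Q}_k$, which has degree $s$ by (T2). On
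$G_k$, the division of $\ab{Q}_k$ is the subtraction, and so
Lemma~\ref{lem:witness} applies.
\end{proof}

For example, for $G_1=\Z_4$ and $G_2=\Z_2$, the loop $\ab{Q}_2$ has order $8$,
and the associator of the three cubes $(y_1,0)$, $(y_2+y_3,0)$, and
$(y_4+y_5+y_6,0)$ is $(0,y_1y_2\cdots y_6)$. Its supernilpotency degree is $6$.

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:factors}]
Item \eqref{it:f1} follows from Lemma~\ref{lem:tri}\eqref{it:t1} and
Theorem~\ref{thm:upper}\eqref{it:u3}. The algebras $\ab{T}$ and $\ab{Q}_k$ are
triangular and have Mal'cev terms, so they belong to $\mathcal{K}$ by
Lemma~\ref{lem:tri}\eqref{it:t2}. Now \eqref{it:f2} and \eqref{it:f3} follow
from \eqref{it:f1} and Theorems \ref{thm:group} and~\ref{thm:loop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $b_1,\dots,b_l\in\N$, let
\[
 F(b_1,\dots,b_l):=m(p^{b_1}-1)\prod_{i=2}^l\bigl(1+m(p^{b_i}-1)\bigr)
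 =m^l\prod_{i=1}^l(p^{b_i}-c_i),
\]
where $c_1:=1$ and $c_i:=1-1/m$ for $i\ge2$. We abbreviate $D_m(p,n,k)$ by
$D_k$. Then $D_k=F(a_1,\dots,a_{k-1})<m^{k-1}p^{n-1}$.

We first show that $D_k$ is the maximum of $F$ on the tuples in $\N^{k-1}$ with
sum $n-1$. For $i\neq j$, we have
\[
 (p^{b_i-1}-c_i)(p^{b_j+1}-c_j)-(p^{b_i}-c_i)(p^{b_j}-c_j)
 =(p-1)(c_jp^{b_i-1}-c_ip^{b_j}).
\]
This is nonnegative if $b_i\ge b_j+2$, since $pc_j\ge1\ge c_i$. It is also
nonnegative if $j=1$ and $b_i=b_1+1$. In these two cases, moving a unit from
$b_i$ to $b_j$ does not decrease $F$. Finitely many such moves, followed by a
permutation of $b_2,\dots,b_{k-1}$, lead to the balanced partition.

Next we show $D_k\le D_{k+1}$ for $2\le k<n$. Here $a_1\ge2$. With
$\xi:=p^{a_1-1}-1\ge1$ and $\eta:=p-1$, we have
$p^{a_1}-1=\xi+\eta+\xi\eta\le\xi(1+m\eta)$. Hence
$D_k\le F(a_1-1,a_2,\dots,a_{k-1},1)\le D_{k+1}$.

We now prove \eqref{it:m1}. If $\ab{A}$ is $1$-nilpotent, then
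$\sigma(\ab{A})=1\le D_k$. Otherwise, since $D_k$ is monotone in $k$, we may
assume that $\ab{A}$ has a central series of length exactly $k$. By
Lemma~\ref{lem:tri}, its factors $G_i$ have orders $p^{b_i}$ with $b_i\in\N$ and
$b_1+\dots+b_k=n$. Put $\delta'_i:=\delta_i$ for $i\le k-2$, and
$\delta'_{k-1}:=\delta_{k-1}+(e_k-1)\varphi(p^{e_{k-1}})/m$. By \eqref{eq:twr}
and \eqref{eq:tsum},
\[
 s_m(G_1,\dots,G_k)=m\sum_{i=1}^{k-1}\delta'_iw_i
 =m\delta'_1\prod_{i=2}^{k-1}(1+m\delta'_i).
\]
We have $\delta_i\le p^{b_i}-1$ for all $i$, and $e_k\le b_k\le p^{b_k-1}$.
Therefore
\[
 \delta'_{k-1}\le p^{b_{k-1}}-1+(b_k-1)p^{b_{k-1}}\le p^{b_{k-1}+b_k-1}-1 .
\]
Together with Theorem~\ref{thm:factors}\eqref{it:f1}, this gives
\[
 \sigma(\ab{A})\le s_m(G_1,\dots,G_k)\le F(b_1,\dots,b_{k-2},b_{k-1}+b_k-1)\le D_k .
\]
Lemma~\ref{lem:spec} translates this into the assertion on $f_{\ab{A}}$.

For \eqref{it:m2}, apply Theorem~\ref{thm:factors}\eqref{it:f2} to the groups
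$\Z_{p^{a_1}},\dots,\Z_{p^{a_{k-1}}},\Z_p$, for which $s=D_k$. If $p^{a_1}>2$,
then Theorem~\ref{thm:factors}\eqref{it:f3} applies to the same groups and
proves \eqref{it:m3}. If $p^{a_1}=2$ and $p^n\ne4$, then $p=2$ and $k=n\ge3$. In
this case $D_2(2,n,n-1)=6\cdot3^{n-3}=D_2(2,n,n)$, and we take the loop already
obtained for $k=n-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:height}]
A maximal chain of congruences of a nilpotent algebra of order $p^n$ in a
congruence modular variety is a central series with elementary abelian factors
\cite[Lemma~4.1 and its proof]{Aic19a}. Let these factors be
$\Z_p^{b_1},\dots,\Z_p^{b_h}$, and let $\mu:=m(p-1)$. Then
\[
 s_m(\Z_p^{b_1},\dots,\Z_p^{b_h})=\mu^{h-1}\prod_{i=1}^{h-1}(b_i+c_i),
\]
where now $c_1:=0$ and $c_i:=1/\mu$ for $i\ge2$. This expression increases with
each $b_i$, and $b_1+\dots+b_{h-1}\le n-1$. Moving a unit from $b_i$ to $b_j$
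changes $(b_i+c_i)(b_j+c_j)$ by $(b_i+c_i)-(b_j+c_j)-1$, which is nonnegative if
$b_i\ge b_j+2$, or if $j=1$ and $b_i=b_1+1$. So the maximum is taken at the
balanced partition of $n-1$, and Theorem~\ref{thm:factors}\eqref{it:f1} gives
the upper bound.

By Theorem~\ref{thm:group}, the algebra
$\ab{T}_m(\Z_p^{a_1},\dots,\Z_p^{a_{h-1}},\Z_p)$ attains this value. We check
its height. A congruence between $\alpha_i$ and $\alpha_{i-1}$ corresponds to a
subgroup of $G_i$ that is invariant under all endomorphisms of $G_i$, and such a
subgroup is $0$ or $G_i$. Hence $\alpha_0>\dots>\alpha_h$ is a maximal chain.
Since the congruence lattice is modular, its height is $h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
By Lemma~\ref{lem:spec}, the algebra is a direct product of nilpotent algebras
of prime power order. A factor of order $p^n>1$ is $n$-nilpotent by
Lemma~\ref{lem:tri}\eqref{it:t1}. It is thus abelian if $n=1$, and
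$E(p^n)=D_m(p,n,n)$ if $n\ge2$. In both cases, it is $E(p^n)$-supernilpotent.
This proves the upper bound. Conversely, let $p^n$ divide $q$, and let $\ab{A}$
be an expanded group of order $p^n$ with $\sigma(\ab{A})=E(p^n)$; it exists by
Theorem~\ref{thm:main}\eqref{it:m2} if $n\ge2$, and we take $\Z_p$ if $n=1$.
Expand the group $\Z_{q/p^n}$ to an algebra $\ab{A}'$ of the same type by zero
operations. Then $\ab{A}\times\ab{A}'$ has order $q$, is
$E(p^n)$-supernilpotent, and has a subalgebra isomorphic to $\ab{A}$.

Finally, the convex function $x\mapsto x^{\log_2(m+1)}$ agrees with $1+m(x-1)$
at $x=1$ and $x=2$. Hence $1+m(p-1)\le(m+1)^{\log_2p}$, and
\[
 E(p^n)\le(1+m(p-1))^{n-1}\le(m+1)^{\log_2(p^{n-1})}\le(m+1)^{\log_2(q)-1}.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eq}]
We insert Theorem~\ref{thm:upper} into the degree argument used in
\cite{KS18, Aic19b, KK20}. We may assume that $|A|>1$ and, after decreasing $k$
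if necessary, that $\ab{A}$ is a triangular algebra on
$G_1\times\dots\times G_k$. Let the equations be $f_j\approx f'_j$ for
$j\in\ul{l}$, let $a$ be an assignment that is not a solution, and let $b$ be a
solution that differs from $a$ in the least possible number $N$ of places. For
$y\in B_N$, let $a(y)$ arise from $a$ by taking the entry of $b$ at the $i$th of
these places whenever $y_i=1$. The functions $y\mapsto f_j(a(y))$ and
$y\mapsto f'_j(a(y))$ are cubes. By Theorem~\ref{thm:upper}\eqref{it:u2}, their
componentwise difference $x^{(j)}$ lies in $M_1\times\dots\times M_k$. The
minimality of $N$ gives $\prod_{j=1}^l\ind{x^{(j)}=0}=y_{\ul{N}}$. Thus
Theorem~\ref{thm:upper}\eqref{it:u1} yields
$N=\deg_{r_{k+1}}y_{\ul{N}}\le l\,t_k$. Since $\delta_1\le|G_1|-1$ and
$1+m\delta_i\le m|G_i|$, we have $t_k\le m^{k-1}(|A|-1)$.
\end{proof}

\end{document}
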